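\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Kirchhoff's equations for a closed elastic rod]{Kirchhoff's equations for a closed elastic rod in space: global existence and convergence to the dynamical elastica}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the undamped motion of a closed, inextensible, unshearable rod in $\R^3$. The rod may twist, and its density, inertia tensor, stiffness tensor and rest shape are arbitrary smooth functions of arclength. We prove that Kirchhoff's equations are globally well-posed for all data of finite energy and that smooth data stay smooth. We then let the thickness $\epsilon$ tend to zero. The solutions converge in the energy norm, at rate $O(\epsilon)$, to the dynamical elastica, for as long as the limit is regular and stable under twisting. For uniform round rods we also construct the limit. The proof carries over to inertial dynamics an idea of Ohm for filaments in Stokes flow: finite thickness makes the Lagrange multiplier of the inextensibility constraint subcritical.
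\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A closed rod is described by its centerline $X(s,t)\in\R^3$ and by the orientation $R(s,t)\in SO(3)$ of its cross sections, where $s\in\T=\R/\mathbb Z$. Write $\hat a$ for the matrix of $b\mapsto a\times b$. The strain $u$, the angular velocity $\omega$ and the moment $M$ are defined by
\begin{equation}
R_s=R\hat u,\qquad R_t=R\hat\omega,\qquad M=B(u-u^0).
\end{equation}
Kirchhoff's equations (see \cite{CDLLT}) are
\begin{equation}\label{eq:K}
\rho X_{tt}=n_s,\qquad \epsilon^2(RJ\omega)_t=(RM)_s+X_s\times n,\qquad X_s=Re_3 .
\end{equation}
Here $\epsilon$ is the thickness, and the contact force $n$ is the Lagrange multiplier of the last equation. The density $\rho>0$, the rest strain $u^0\in\R^3$, and the symmetric positive definite matrices $J$ and $B$ are given smooth functions of $s$. The energy is
\begin{equation}
E=\frac12\int_\T\big(\rho\abs{X_t}^2+\epsilon^2J\omega\cdot\omega\big)\,ds+U(R),\qquad
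U(R)=\frac12\int_\T B(u-u^0)\cdot(u-u^0)\,ds .
\end{equation}

The Cauchy problem has been studied for several reductions of \eqref{eq:K}. The simplest neglects both twist and the rotary inertia $\epsilon^2J$. The result is the \emph{dynamical elastica}
\begin{equation}\label{eq:elastica}
Y_{tt}=-(Y_{sss}-\tau Y_s)_s,\qquad \abs{Y_s}=1 ,
\end{equation}
which Koiso \cite{Koiso} and Burchard and Thomas \cite{BT} solved locally in time. The source terms in the equation for its tension $\tau$ are not controlled by the energy, and no large-data global regularity theorem is known to us.

At the next level rotary inertia is kept, but the geometry is restricted. Caflisch and Maddocks \cite{CM} proved global existence for planar motions. Koiso and Sugimoto \cite{KS} extended this to twist-free isotropic wires in any dimension. For rods that twist in space, global results are available with viscous damping \cite{AS} and, for the related geometrically exact beam, with small data and boundary feedback \cite{RL}. To our knowledge, global existence for the full conservative system \eqref{eq:K} has remained open. The obstacle is that a general rod carries bending and torsion waves with three speeds. These waves interact quadratically, and their speeds may cross along the rod.

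We answer two questions. (I) Does every finite energy state generate a global solution of \eqref{eq:K}? (II) Do these solutions follow the model without rotary inertia when the rod is thin? As in the works above, the rod is allowed to pass through itself.

\subsection{The force-to-acceleration map}
Our starting point is Ohm's analysis \cite{Ohm} of an overdamped filament. There the thickness enters through the symbol of a straight filament, which changes order at wavenumbers $\abs k\sim1/\epsilon$. This change makes the tension subcritical in the energy space, although it is critical in the limiting local model. A local theory at the energy level and the energy identity then give global existence. The limit $\epsilon\to0$ is treated by a separate energy comparison, which avoids the $\epsilon$-dependent bounds on the tension.

The same mechanism is present in \eqref{eq:K}. About a straight rod with unit coefficients, a normal displacement satisfies $(1-\epsilon^2\p_s^2)y_{tt}=-y_{ssss}$. The map from normal force to acceleration thus has the symbol
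\begin{equation}
(1+4\pi^2\epsilon^2k^2)^{-1}.
\end{equation}
It agrees with \eqref{eq:elastica} for $\abs k\ll1/\epsilon$ and gains two derivatives for $\abs k\gg1/\epsilon$. The nonlinear counterpart of this gain is Lemma \ref{lem:force}, which bounds $n$ in $H^1$ by the energy.

\subsection{Main theorem statements}
\begin{definition}\label{def:sol}
A \emph{state} is a quadruple $(X,V,R,\omega)\in H^2\times H^1\times H^1(\T;SO(3))\times L^2$ with $X_s=Re_3$ and $V_s=R(\omega\times e_3)$. A \emph{finite energy solution} is a distributional solution of \eqref{eq:K} such that $(X,X_t,R,\omega)$ is a continuous curve of states, $n\in C_tH^1_s$, and
\[
u\times\omega,\quad u\times M-\epsilon^2\omega\times J\omega\ \in\ L^1_{t,\rm loc}L^2_s .
\]
\end{definition}

\begin{theorem}[Global well-posedness]\label{thm:GWP}
Let $\epsilon>0$. Every state is the initial value of a unique finite energy solution on $[0,\infty)$, and its energy is constant. Any two solutions of energy at most $E_0$ satisfy
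\begin{equation}\label{eq:lip}
\norm{(u_1,\omega_1)(t)-(u_2,\omega_2)(t)}_{L^2}\le ce^{ct}\norm{(u_1,\omega_1)(0)-(u_2,\omega_2)(0)}_{L^2},
\end{equation}
where $c$ depends only on $E_0$, $\epsilon$ and the coefficients. If $(u,\omega)\in H^m$ initially, for an integer $m\ge1$, then $(u,\omega)\in C([0,\infty);H^m)$. In particular, smooth data give smooth solutions.
\end{theorem}

For the second question, let $(Y,\bar R,\bar n)$ solve \eqref{eq:K} with $\epsilon=0$. The rotation of the sections about the tangent then has no inertia, so it must be in stable equilibrium. We call the solution \emph{twist-stable} if, uniformly in $t$,
\begin{equation}\label{eq:stable}
\frac{d^2}{dh^2}\Big|_{h=0}U\big(\bar Re^{h\vartheta\hat e_3}\big)\ge c\norm{\vartheta}_{H^1}^2\qquad\text{for all }\vartheta\in H^1(\T;\R).
\end{equation}
For example, let $u^0=0$ and $B={\rm diag}(b_1,b_2,\beta)$ with $b_1<b_2$. A planar motion with strain $\kappa e_1$ is twist-stable, because the left side equals $\int\beta\vartheta_s^2+(b_2-b_1)\kappa^2\vartheta^2$.

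We call the rod \emph{round} if $B={\rm diag}(b,b,\beta)$ and $u^0$ is parallel to $e_3$. The left side of \eqref{eq:stable} is then $\int\beta\vartheta_s^2$, and constant $\vartheta$ is a symmetry. We set
\[
d(R,\bar R)=\min_{\vartheta\in\R}\norm{Re^{\vartheta\hat e_3}-\bar R}_{H^1}\ \text{ for round rods},\qquad d(R,\bar R)=\norm{R-\bar R}_{H^1}\ \text{ otherwise}.
\]

\begin{theorem}[Convergence to elastica dynamics]\label{thm:conv}
Let $(Y,\bar R,\bar n)\in C^3(\T\times[0,T])$ solve \eqref{eq:K} with $\epsilon=0$. Assume that the rod is round or that this solution is twist-stable. For a finite energy solution with $\epsilon>0$, put
\[
\mc D(t)=\norm{X-Y}_{H^2}+\norm{X_t-Y_t}_{L^2}+d(R,\bar R)+\epsilon\norm{\omega}_{L^2}.
\]
There are $\eta_0,C>0$, independent of $\epsilon$, such that $\mc D(0)+\epsilon\le\eta_0$ implies
\begin{equation}
\sup_{0\le t\le T}\mc D(t)\le C\big(\mc D(0)+\epsilon\big).
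\end{equation}
\end{theorem}

\begin{proposition}[Existence of the limit]\label{prop:limit}
Let $\rho=1$, $B={\rm diag}(1,1,\beta)$ and $u^0=\mu_0e_3$, with $\beta$ and $\mu_0$ constant. For every smooth state with constant twist $u\cdot e_3$, there are $T>0$ and a $C^3$ solution of \eqref{eq:K} with $\epsilon=0$ on $[0,T]$ having the same initial position, velocity and frame.
\end{proposition}

For such data, the global solutions of Theorem \ref{thm:GWP} therefore satisfy
\[
\norm{X-Y}_{L^\infty_tH^2_s}+\norm{X_t-Y_t}_{L^\infty_tL^2_s}\le C\epsilon\qquad\text{on }[0,T].
\]
The limit $Y$ solves \eqref{eq:elastica} with $Y_{sss}$ replaced by $Y_{sss}-\alpha(t)Y_s\times Y_{ss}$, where $\alpha$ is the twisting moment. For other rods the existence of the limit remains a hypothesis. We make no claim about global regularity at $\epsilon=0$.

\subsection{Connection with earlier methods}
The plan of both proofs comes from \cite{Ohm}, and Lemmas \ref{lem:force} and \ref{lem:diff} correspond to its two tension lemmas. Determining the force by an elliptic problem goes back at least to \cite{CM}.

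Parabolic smoothing is not available here, and we replace it by a bound on wave interactions. Such bounds are due to Tartar \cite{Tartar} and Bony \cite{Bony}; the div--curl form that we use appears in work of Zhou \cite{Zhou}. Our addition is that the quadratic terms of \eqref{eq:K} have a null structure for every $J$ and $B$, and that it can be exploited without diagonalizing the system. This is what allows the speeds to cross.

Theorem \ref{thm:conv} uses a relative energy in the sense of Dafermos \cite{Daf}. Writing the force as a time derivative there is reminiscent of the impetus--striction formulation \cite{DM}. Proposition \ref{prop:limit} uses curvature variables, as in \cite{BT}.

\section{Interaction bounds and energetics}
In Sections 2 and 3 we fix $\epsilon$ and write $J$ in place of $\epsilon^2J$. Constants may depend on $\epsilon$ and on the coefficients. Integrals without a domain are taken over $\T$.

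\subsection{The equations in the moving frame}
Put $N=R^Tn$. The identity $R_{st}=R_{ts}$ and the second equation of \eqref{eq:K} read
\begin{equation}\label{eq:body}
u_t-\omega_s=u\times\omega,\qquad J\omega_t-M_s=u\times M-\omega\times J\omega+e_3\times N .
\end{equation}
The product rules used here and below are valid because $R\in C_tH^1\cap C^1_tL^2$, the space $H^1$ is an algebra, and $L^1\subset H^{-1}$.

Let $\sigma=u-u^0$, $P=J^{1/2}$ and $A=(P^{-1}BP^{-1})^{1/2}$, so that $B=PA^2P$. The eigenvalues of $A(s)$ are the wave speeds. We identify $(u,\omega)$ with $z=(z^+,z^-)$, where
\[
z^\pm=P\omega\mp AP\sigma,\qquad\text{and we set}\qquad (\mc Lz)^\pm=z^\pm_t\pm Az^\pm_s .
\]
Since $M=PA(AP\sigma)$, any pair $(u,\omega)$ satisfies
\begin{equation}\label{eq:Lz}
(\mc Lz)^\pm=P^{-1}(J\omega_t-M_s)\mp AP(u_t-\omega_s)+(\text{terms linear in }z),
\end{equation}
where the last terms have smooth coefficients and contain no derivatives of $z$.

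For $I=[t_0,t_0+\delta]$ with $\delta\le1$, let $\mc Z(I)$ consist of all $z\in C(I;L^2)$ with $\mc Lz\in L^1(I;L^2)$, normed by
\[
\norm z_{\mc Z}=\norm{z(t_0)}_{L^2}+\norm{\mc Lz}_{L^1_tL^2_s}.
\]
The operator $\mc L$ is symmetric hyperbolic with smooth coefficients. Hence $z(t_0)$ and $\mc Lz$ can be prescribed freely and determine $z$, smooth functions are dense in $\mc Z$, and $\norm z_{L^\infty_tL^2_s}\le c\norm z_{\mc Z}$. By \eqref{eq:body} and \eqref{eq:Lz}, every finite energy solution belongs to $\mc Z(I)$.

\subsection{Interaction bounds}
Define the quadratic expression
\[
\mc I(z)=\big(z^+\times Az^+,\ z^-\times Az^-,\ z^+\otimes z^-\big).
\]

\begin{lemma}[Wave interactions]\label{lem:int}
For $y,z\in\mc Z(I)$, with $c$ independent of $I$,
\[
\norm{\mc I(z)-\mc I(y)}_{L^2_tL^2_s}\le c\big(\norm z_{\mc Z}+\norm y_{\mc Z}\big)\norm{z-y}_{\mc Z}.
\]
\end{lemma}

\begin{proof}
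Suppose that smooth functions satisfy $\p_ta_j+\p_sb_j=h_j$ for $j=1,2$. Let $\varphi$ be the periodic function equal to $\frac12-s$ on $(0,1)$, so that $\varphi'$ is the Dirac mass at $0$ minus $1$. Then
\begin{align*}
\frac d{dt}\iint\varphi(s-s')a_1(s)a_2(s')&=\int(b_1a_2-a_1b_2)-\int b_1\int a_2+\int a_1\int b_2\\
&\quad+\iint\varphi(s-s')\big(h_1(s)a_2(s')+a_1(s)h_2(s')\big).
\end{align*}
Integrating over $I$ gives
\begin{equation}\label{eq:divcurl}
\Big|\int_I\!\int(a_1b_2-b_1a_2)\Big|\le c\prod_{j=1,2}\Big(\norm{a_j}_{L^\infty_tL^1_s}+\norm{b_j}_{L^\infty_tL^1_s}+\norm{h_j}_{L^1_tL^1_s}\Big).
\end{equation}
Let $z$ be smooth and $F=\mc Lz$. Because $A$ is symmetric,
\begin{align}
\p_t\abs{z^\pm}^2\pm\p_s(z^\pm\cdot Az^\pm)&=2z^\pm\cdot F^\pm\pm z^\pm\cdot A_sz^\pm,\label{eq:law1}\\
\p_t(z^\pm\cdot Az^\pm)\pm\p_s\abs{Az^\pm}^2&=2Az^\pm\cdot F^\pm\pm z^\pm\cdot(A^2)_sz^\pm.\label{eq:law2}
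\end{align}
For each of these four laws, the corresponding factor in \eqref{eq:divcurl} is at most $c\norm z_{\mc Z}^2$. If we pair \eqref{eq:law1} with \eqref{eq:law2} for the same sign, the integrand in \eqref{eq:divcurl} is, up to sign,
\[
\abs{z^\pm}^2\abs{Az^\pm}^2-(z^\pm\cdot Az^\pm)^2=\abs{z^\pm\times Az^\pm}^2 .
\]
If we pair the two laws \eqref{eq:law1}, it is, up to sign,
\[
\abs{z^+}^2\,z^-\cdot Az^-+\abs{z^-}^2\,z^+\cdot Az^+\ge c\abs{z^+}^2\abs{z^-}^2 .
\]
Thus $\norm{\mc I(z)}_{L^2_tL^2_s}\le c\norm z_{\mc Z}^2$. By polarization and scaling, the symmetric bilinear form associated with $\mc I$ is bounded from $\mc Z\times\mc Z$ to $L^2_tL^2_s$. Evaluating it on $(z+y,z-y)$ proves the lemma for smooth functions, and the general case follows by density.
\end{proof}

\subsection{Energetics}
For smooth $z$, and hence for every $z\in\mc Z(I)$,
\[
\frac d{dt}\,\frac12\int\big(J\omega\cdot\omega+B\sigma\cdot\sigma\big)=\int\omega\cdot(J\omega_t-M_s)+M\cdot(u_t-\omega_s).
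\]
Insert \eqref{eq:body}. The cubic terms cancel, and $\omega\cdot(e_3\times N)=n\cdot X_{st}$. A finite energy solution therefore satisfies
\begin{equation}\label{eq:power}
\frac d{dt}\Big(\frac12\int J\omega\cdot\omega+U(R)\Big)=\int n\cdot X_{st}=-\frac d{dt}\,\frac12\int\rho\abs{X_t}^2 ,
\end{equation}
so $E$ is conserved.

\section{Global well-posedness}
We first estimate the force. We then split the equation into $\mc L$ and a subcritical remainder, solve it locally, and continue the solution using the energy.

\subsection{Force estimates}
Write $D_u=\p_s+\hat u$, so that $(R\Phi)_s=RD_u\Phi$. We have
\[
(Re_3)_{tt}=R\big(\omega_t\times e_3+\omega\times(\omega\times e_3)\big),\qquad X_{stt}=(\rho^{-1}n_s)_s .
\]
Test both expressions with $R\Phi$, where $\Phi\in H^1(\T;\R^3)$, and eliminate $\omega_t$ by \eqref{eq:body}. The identity $(X_s-Re_3)_{tt}=0$ is then equivalent to
\begin{equation}\label{eq:force}
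\mc B_u(N,\Phi)=\ell_z(\Phi)\qquad\text{for all }\Phi\in H^1 ,
\end{equation}
where, with $\Xi=J^{-1}(e_3\times\Phi)$,
\begin{align*}
\mc B_u(N,\Phi)&=\int\rho^{-1}D_uN\cdot D_u\Phi+(e_3\times N)\cdot\Xi,\\
\ell_z(\Phi)&=\int M\cdot\Xi_s-(u\times M-\omega\times J\omega)\cdot\Xi-\big(\omega\times(\omega\times e_3)\big)\cdot\Phi .
\end{align*}
Let $\mc S_K$ be the set of $z$ that come from a state and satisfy $\norm z_{L^2}\le K$.

\begin{lemma}[Force bounds]\label{lem:force}
For each $K$ there is $\eta>0$ with the following property. For every $z$ within $L^2$ distance $\eta$ of $\mc S_K$, problem \eqref{eq:force} has a unique solution $N(z)\in H^1$. On this neighborhood,
\[
\norm{N(z)}_{H^1}\le c(K),\qquad \norm{N(z)-N(y)}_{H^1}\le c(K)\norm{z-y}_{L^2}.
\]
For $m\ge1$, the map $N$ is bounded and Lipschitz from $H^m$-bounded subsets of the neighborhood into $H^{m+1}$.
\end{lemma}

\begin{proof}
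Let $z\in\mc S_K$, $N\in H^1$ and $n=RN$. Then
\[
\mc B_u(N,N)\ge c\big(\norm{n_s}_{L^2}^2+\norm{X_s\times n}_{L^2}^2\big).
\]
Let $e$ be a unit vector. The curve is closed, so $X_s\cdot e$ vanishes at some point $s_0$. Since $\abs{X_s(s)-X_s(s_0)}\le\norm u_{L^2}\abs{s-s_0}^{1/2}$, we have $\abs{X_s\cdot e}\le\frac12$ on an interval whose length is bounded below in terms of $K$. The mean $n_0$ of $n$ therefore satisfies
\[
\abs{n_0}\le c(K)\norm{X_s\times n_0}_{L^2}\le c(K)\big(\norm{X_s\times n}_{L^2}+\norm{n_s}_{L^2}\big).
\]
As $\norm N_{H^1}\le c(K)\norm n_{H^1}$, the form $\mc B_u$ is coercive on $H^1$, uniformly over $\mc S_K$.

Because $H^1\subset L^\infty$, the maps $z\mapsto\mc B_u$ and $z\mapsto\ell_z$ are continuous quadratic polynomials on $L^2$, with values in the bounded forms on $H^1$. They are thus bounded and Lipschitz on bounded sets. Coercivity persists on an $\eta$-neighborhood of $\mc S_K$, and the Lax--Milgram lemma gives $N(z)$ and its bound. The Lipschitz estimate follows from
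\[
\mc B_{u_1}(N_1-N_2,\Phi)=(\ell_{z_1}-\ell_{z_2})(\Phi)-(\mc B_{u_1}-\mc B_{u_2})(N_2,\Phi).
\]
Finally, the strong form of \eqref{eq:force} expresses $N_{ss}$ as a polynomial in $z,z_s,N,N_s$ with smooth coefficients, which is affine in $(z_s,N_s)$. The last assertion follows by induction on $m$.
\end{proof}

\subsection{Main operator decomposition}
\begin{lemma}[Null structure]\label{lem:null}
There are linear maps $\Lambda_0,\Lambda_1,\Lambda_2$, depending smoothly on $s$, such that \eqref{eq:body} and \eqref{eq:force} are together equivalent to
\begin{equation}\label{eq:z}
\mc Lz=\mc F(z):=\Lambda_0z+\Lambda_1\mc I(z)+\Lambda_2N(z).
\end{equation}
Suppose that $y$ and $z$ have norm at most $K'$ in $\mc Z(I)$ and take values in the neighborhood of Lemma \ref{lem:force}. Then
\begin{equation}\label{eq:F}
\norm{\mc F(z)}_{L^1_tL^2_s}\le c\,\delta^{1/2},\qquad \norm{\mc F(z)-\mc F(y)}_{L^1_tL^2_s}\le c\,\delta^{1/2}\norm{z-y}_{\mc Z},
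\end{equation}
with $c=c(K,K')$.
\end{lemma}

\begin{proof}
In view of \eqref{eq:Lz}, we must show that the quadratic terms
\[
q_1=\sigma\times\omega,\qquad q_2=\sigma\times B\sigma-\omega\times J\omega
\]
are linear functions of $\mc I(z)$. Their mixed parts are linear in $z^+\otimes z^-$. It remains to treat the case in which only one of $z^\pm$ is nonzero. Call this component $\zeta$. With $x=\mp\frac12A^{-1}\zeta$, we have $\sigma=P^{-1}x$ and $\omega=\mp P^{-1}Ax$. Therefore
\[
q_1=\mp P^{-1}x\times P^{-1}Ax,\qquad q_2=P^{-1}x\times PA^2x-P^{-1}Ax\times PAx .
\]
The first is a linear function of the matrix $Z=x\otimes Ax-Ax\otimes x$. The second is a linear function of
\[
x\otimes A^2x-Ax\otimes Ax=ZA .
\]
Moreover, $Z=\frac14A^{-1}(\zeta\otimes A\zeta-A\zeta\otimes\zeta)A^{-1}$, which is linear in $\zeta\times A\zeta$. This proves \eqref{eq:z}. The bounds \eqref{eq:F} follow from Lemmas \ref{lem:int} and \ref{lem:force} and the Cauchy--Schwarz inequality in time.
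\end{proof}

\subsection{Local well-posedness}
\begin{lemma}[Local existence]\label{lem:LWP}
Every state is the initial value of a finite energy solution on some interval $[0,\delta]$.
\end{lemma}

\begin{proof}
Let $z^{\rm in}\in\mc S_K$ come from the given state. Consider the set of $z\in\mc Z([0,\delta])$ with $z(0)=z^{\rm in}$ and $\norm{\mc Lz}_{L^1_tL^2_s}\le\eta'$. Solutions of $\mc Lz=0$ are continuous in $L^2$. So, for small $\eta'$ and $\delta$, every element of this set stays within distance $\eta$ of $z^{\rm in}$. After decreasing $\delta$, the bounds \eqref{eq:F} show that the map
\[
z\mapsto\tilde z,\qquad \mc L\tilde z=\mc F(z),\quad \tilde z(0)=z^{\rm in},
\]
is a contraction of the set into itself. Its fixed point solves \eqref{eq:body} and \eqref{eq:force}.

Next we recover the frame. Let a superscript $h$ denote mollification in $s$, and solve $\p_tR_h=R_h\hat\omega^h$ with $R_h(0)=R^{\rm in}$. The identity
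\[
\p_t(R_hR_{h'}^T)=R_h(\hat\omega^h-\hat\omega^{h'})R_{h'}^T
\]
shows that $R_h$ converges in $C_tL^2$ to a rotation field $R$ with $R_t=R\hat\omega$. The strain $u_h$ of $R_h$ satisfies $\p_tu_h=\omega^h_s+u_h\times\omega^h$. By \eqref{eq:body},
\[
\p_t(u_h-u^h)=(u_h-u^h)\times\omega^h+\big[u^h\times\omega^h-(u\times\omega)^h\big].
\]
The first term on the right does not change $\abs{u_h-u^h}$, and the bracket tends to zero in $L^1_tL^1_s$. Hence $u_h\to u$ in $C_tL^1$, which gives $R_s=R\hat u$. It follows that $R\in C_tH^1\cap C^1_tL^2$.

Put $n=RN(z)\in C_tH^1$, and define $X$ by $\rho X_{tt}=n_s$ with the given position and velocity. By \eqref{eq:force}, $(X_s-Re_3)_{tt}=0$. The function $X_s-Re_3$ and its time derivative vanish initially, so $X_s=Re_3$. Thus \eqref{eq:K} holds. The integrability required in Definition \ref{def:sol} follows from Lemma \ref{lem:int} and the proof of Lemma \ref{lem:null}.
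\end{proof}

\subsection{Global well-posedness}
We now prove Theorem \ref{thm:GWP}. By \eqref{eq:power}, a solution of energy at most $E_0$ stays in $\mc S_K$ for some $K=K(E_0)$. Lemma \ref{lem:force} then bounds its force for all time. If $t-t_0\le\delta\le1$, the continuous function $Q(t)=\norm z_{\mc Z([t_0,t])}$ satisfies
\[
Q(t_0)\le K,\qquad Q\le K+c\,\delta+c\,\delta^{1/2}Q^2 ,
\]
by \eqref{eq:z} and Lemma \ref{lem:int}. Hence $Q\le K+1$ whenever $\delta\le\delta_0(E_0)$.

Decreasing $\delta_0$ and using \eqref{eq:F}, we find that two such solutions satisfy
\[
\norm{z-y}_{\mc Z(I)}\le2\norm{z(t_0)-y(t_0)}_{L^2}
\]
on every interval $I$ of length at most $\delta_0$. Iteration gives \eqref{eq:lip}. Since $z$ and the initial state determine $R$, $n$ and $X$, uniqueness follows.

Suppose that the maximal existence time $T_*$ is finite. The bound on $Q$ gives $\mc Lz\in L^1([0,T_*);L^2)$, so $z(t)$ converges in $L^2$ as $t\to T_*$. The functions $R$, $X$ and $X_t$ are Lipschitz in time with values in $L^2$. The relations $R_s=R\hat u$, $X_s=Re_3$ and $X_{st}=R(\omega\times e_3)$ then show that the state converges as $t\to T_*$. Lemma \ref{lem:LWP} continues the solution, a contradiction.

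Finally, let $z^{\rm in}\in H^m$ with $m\ge1$. The map $\mc F$ is Lipschitz on bounded sets of $H^m$ in the neighborhood of Lemma \ref{lem:force}. Duhamel's formula therefore gives a local solution of \eqref{eq:z} in $C_tH^m\cap C^1_tH^{m-1}$. By uniqueness it is the solution above, and it persists while $\norm z_{H^m}$ is bounded.

Applying \eqref{eq:lip} to the solution and its time translates gives $\norm{z_t(t)}_{L^2}\le ce^{ct}\norm{z_t(0)}_{L^2}$. From \eqref{eq:z},
\[
\norm{z_s}_{L^2}\le c\big(1+\norm{z_t}_{L^2}+\norm z_{L^4}^2\big)\le c\big(1+\norm{z_t}_{L^2}+\norm z_{H^1}^{1/2}\big),
\]
which bounds $z$ in $H^1$ on finite intervals. If $m\ge2$ and $z$ is bounded in $H^{m-1}$, then $N$ is bounded in $H^m$, and the tame product estimate gives $\norm{\mc F(z)}_{H^m}\le c(1+\norm z_{H^m})$. Gr\"onwall's inequality and induction complete the proof. \qed

\section{Convergence to elastica dynamics}
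We restore the factor $\epsilon^2$. From now on constants depend on the coefficients and on $(Y,\bar R,\bar n)$, but not on $\epsilon\le1$. The bounds of Section 3 degenerate as $\epsilon\to0$, and we will not use them.

\subsection{Setup}
Let
\[
W=X-Y,\qquad \nu=n-\bar n,\qquad \Pi=RJ\omega,\qquad \Omega=\bar R\bar\omega ,
\]
so that $\rho W_{tt}=\nu_s$ and $\bar R_t=\hat\Omega\bar R$. We introduce the potential
\[
\mc U_t(R)=U(R)-\int\bar n(t)\cdot Re_3 .
\]
Its derivative along $e^{h\hat\xi}R$, for $\xi\in H^1(\T;\R^3)$, is
\[
\mc U_t'(R)\xi=\int RM\cdot\xi_s-\bar n\cdot(\xi\times Re_3).
\]
The moment equation for $\epsilon=0$ says that $\mc U_t'(\bar R)=0$. For $\epsilon>0$ it says that every $C^1$ field $\xi(s,t)$ satisfies
\begin{equation}\label{eq:weak}
\int\nu\cdot(\xi\times X_s)=\epsilon^2\frac d{dt}\int\Pi\cdot\xi-\epsilon^2\int\Pi\cdot\xi_t+\mc U_t'(R)\xi .
\end{equation}
Define
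\[
H=\frac12\int\big(\rho\abs{W_t}^2+\epsilon^2J\omega\cdot\omega\big)+\mc U_t(R)-\mc U_t(\bar R).
\]
By \eqref{eq:power} and $\mc U_t'(\bar R)=0$,
\[
\frac{dH}{dt}=-\int\nu\cdot W_{st}+\int\big(\nu\cdot X_{st}-\bar n_t\cdot X_s\big)+\int\bar n_t\cdot Y_s=\int\nu\cdot Y_{st}-\int\bar n_t\cdot W_s .
\]
Now $Y_{st}=\Omega\times X_s-\Omega\times W_s$. Taking $\xi=\Omega$ in \eqref{eq:weak}, we obtain
\begin{equation}\label{eq:rel}
\frac d{dt}\Big(H-\epsilon^2\int\Pi\cdot\Omega\Big)=\Psi_t(R)-\epsilon^2\int\Pi\cdot\Omega_t-\int\nu\cdot(\Omega\times W_s),
\end{equation}
where
\[
\Psi_t(R)=\mc U_t'(R)\Omega-\int\bar n_t\cdot(Re_3-Y_s).
\]
The next two lemmas control the first and last terms on the right of \eqref{eq:rel}.

\subsection{Potential difference}
\begin{lemma}[Potential bounds]\label{lem:pot}
There are $\eta_1,c_1,c>0$ such that, whenever $d=d(R,\bar R)\le\eta_1$,
\begin{gather}
\abs{\mc U_t(R)-\mc U_t(\bar R)}+\abs{\Psi_t(R)}\le c\,d^2,\qquad \abs{\mc U'_t(R)\xi}\le c\,d\norm\xi_{H^1},\label{eq:upper}\\
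\mc U_t(R)-\mc U_t(\bar R)\ge c_1d^2-c\norm W_{L^2}^2 .\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
For a round rod, all the quantities in the lemma are unchanged by $R\mapsto Re^{\vartheta\hat e_3}$ with constant $\vartheta$. We first use this freedom to arrange $\norm{R-\bar R}_{H^1}=d$. A further rotation through an angle $O(d)$ makes the axis of $\bar R^TR$ at $s=0$ orthogonal to $e_3$. Thus in both cases $R=\bar Re^{\hat\phi}$ with $\norm\phi_{H^1}$ comparable to $d$, and $\phi_3(0)=0$ in the round case. The strain is
\[
u=e^{-\hat\phi}\bar u+\int_0^1e^{-h\hat\phi}\phi_s\,dh .
\]
So $\mc U_t$, $\Psi_t$ and $\mc U_t'(\cdot)\xi$ are smooth functions of $\phi\in H^1$, uniformly in $t$ and in $\norm\xi_{H^1}\le1$.

Clearly $\Psi_t(\bar R)=0$. We claim that the derivative of $\Psi_t$ vanishes there as well. Fix $\xi\in H^1$. Since $\bar R$ is a critical point of $\mc U_t$, the functions
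\[
\mc U_t(e^{k\hat\Omega}e^{h\hat\xi}\bar R)\qquad\text{and}\qquad\mc U_t(e^{h\hat\xi}e^{k\hat\Omega}\bar R)
\]
have the same mixed derivative at $h=k=0$. For the first function, this is the derivative of $\mc U_t'(\cdot)\Omega$ in the direction $\xi$. For the second it equals $\int\bar n_t\cdot(\xi\times Y_s)$, as one sees by differentiating $\mc U_t'(\bar R(t))\xi=0$ in time. This proves the claim, and Taylor's formula gives \eqref{eq:upper}.

Let $\mc Q_t$ be the Hessian of $\mc U_t$ at $\phi=0$. It is the sum of $\int B\phi_s\cdot\phi_s$ and of integrals of bilinear expressions in $(\phi,\phi_s)$ and $(\phi,\phi)$, with coefficients continuous in $(s,t)$. Write $\phi_\perp=\phi-\phi_3e_3$. We show that, for some integer $j$, all $t$, and all $\phi$ normalized as above,
\begin{equation}\label{eq:garding}
\mc Q_t(\phi)+j\norm{\phi_\perp}_{L^2}^2\ge j^{-1}\norm\phi_{H^1}^2 .
\end{equation}
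If not, there are violating times $t_j$ and fields $\phi_j$ of unit $H^1$ norm. Along a subsequence, $t_j\to t$, and $\phi_j\to\phi$ weakly in $H^1$ and uniformly. The limit has the form $\vartheta e_3$, and $\mc Q_t(\phi)\le0$ by lower semicontinuity. But $\mc Q_t(\vartheta e_3)$ is the left side of \eqref{eq:stable}. So $\vartheta=0$, by twist stability or, in the round case, because $\vartheta(0)=0$. Then $\phi_j\to0$ uniformly, which forces $\liminf\mc Q_{t_j}(\phi_j)>0$. This contradiction proves \eqref{eq:garding}.

For small $\phi$ we have $\abs{\phi_\perp}\le2\abs{e^{\hat\phi}e_3-e_3}=2\abs{W_s}$. Also
\[
\norm{W_s}_{L^2}^2\le\norm W_{L^2}\norm{W_{ss}}_{L^2}\le c\,d\norm W_{L^2}.
\]
Now \eqref{eq:lower} follows from \eqref{eq:garding}, Taylor's formula and Young's inequality.
\end{proof}

\subsection{Force difference}
We have no bound for $\nu$ that is uniform in $\epsilon$. Instead we control its primitive in time.

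\begin{lemma}[Force difference]\label{lem:diff}
There is $\eta_2\in(0,\eta_1]$ such that, on any time interval where $\mc D\le\eta_2$,
\[
\nu=p_t+q,\qquad \norm{p(t)}_{H^1}+\abs{q(t)}\le c\,\mc D(t),
\]
with $p\in C^1_tH^1$ and with $q$ continuous in $t$ and independent of $s$.
\end{lemma}

\begin{proof}
Let $p^0$ be the mean-zero primitive in $s$ of $\rho W_t-\int\rho W_t$. Then $\norm{p^0}_{H^1}\le c\mc D$. From $\rho W_{tt}=\nu_s$ we get $\nu=p^0_t+\nu_0$, where $\nu_0=\int\nu$.

To find $\nu_0$, take $\xi=Y_s\times e$ with $e\in\R^3$, and define a matrix $G(t)$ by $Ge=\int\xi\times X_s$. If $X_s$ is replaced by $Y_s$, this matrix becomes $\int({\rm Id}-Y_s\otimes Y_s)$, which is positive definite because $Y$ is closed. So $G^{-1}$ is bounded if $\eta_2$ is small. Integration by parts in $s$ gives $\abs{G_t}\le c(1+\norm{X_t}_{L^2})\le c$.

By \eqref{eq:weak}, $G^T\nu_0=g_t+r$, where
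\begin{align*}
g\cdot e&=\int\epsilon^2\Pi\cdot\xi-p^0\cdot(\xi\times X_s),\\
r\cdot e&=\mc U_t'(R)\xi-\epsilon^2\int\Pi\cdot\xi_t+\int p^0\cdot(\xi_t\times X_s+\xi\times X_{st}).
\end{align*}
Integrating by parts, the term containing $X_{st}$ is at most $c\abs e\norm{p^0}_{H^1}\norm{X_t}_{L^2}$. Together with \eqref{eq:upper}, this gives $\abs g+\abs r\le c\mc D$. It remains to set
\[
p=p^0+G^{-T}g,\qquad q=G^{-T}r-(G^{-T})_t\,g .\qedhere
\]
\end{proof}

\subsection{Energy bound for the difference}
We now prove Theorem \ref{thm:conv}. Work on the maximal interval $[0,T']\subset[0,T]$ on which $\mc D\le\eta_2$, and set
\[
\mc H=H-\epsilon^2\int\Pi\cdot\Omega+\int p\cdot(\Omega\times W_s)+L\big(\norm W_{L^2}^2+\epsilon^2\big).
\]
The second term is at most $c\,\epsilon\mc D$ in absolute value. After an integration by parts, the third is at most $c\,\mc D\norm W_{L^2}$. Recall that $\norm W_{H^2}\le c(\norm W_{L^2}+d)$. By Lemma \ref{lem:pot} and Young's inequality, we can fix $L$, independently of $\epsilon$, so that
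\begin{equation}\label{eq:equiv}
c^{-1}(\mc D^2+\epsilon^2)\le\mc H\le c(\mc D^2+\epsilon^2).
\end{equation}
By \eqref{eq:rel} and Lemma \ref{lem:diff},
\[
\frac{d\mc H}{dt}=\Psi_t(R)-\epsilon^2\int\Pi\cdot\Omega_t-\int q\cdot(\Omega\times W_s)+\int p\cdot(\Omega_t\times W_s+\Omega\times W_{st})+2L\int W\cdot W_t .
\]
The term containing $W_{st}$ is at most $c\norm p_{H^1}\norm{W_t}_{L^2}\le c\mc D^2$. The other terms are at most $c(\mc D^2+\epsilon\mc D)$. Hence $d\mc H/dt\le c\mc H$, and Gr\"onwall's inequality with \eqref{eq:equiv} gives
\[
\mc D\le C(\mc D(0)+\epsilon)\qquad\text{on }[0,T'].
\]
Choose $\eta_0<\eta_2$ with $C\eta_0<\eta_2$. Since $\mc D$ is continuous, $T'=T$. \qed

\subsection{Existence of the limit}
It remains to prove Proposition \ref{prop:limit}. We drop the bars and identify $e_3^\perp$ with $\mathbb C$, so that the cross product with $e_3$ on the left is multiplication by $i$. A dot denotes the real inner product. Write
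\[
u=i\kappa+\mu e_3,\qquad \omega=ia+\gamma e_3,\qquad R^TY_t=v+we_3,\qquad R^Tn=f+\tau e_3 ,
\]
and put $D=\p_s+i\mu$, $D_t=\p_t+i\gamma$ and $\alpha=\beta(\mu-\mu_0)$. For $x\perp e_3$,
\[
u\times(x+x_3e_3)=i\mu x+x_3\kappa-(\kappa\cdot x)e_3 ,
\]
and likewise for $\omega$. The moment balance, the relations $Y_{st}=R_te_3$ and $R_{st}=R_{ts}$, and the force balance become, in this order,
\begin{equation}\label{eq:comp}
\begin{aligned}
\mu_s&=0,& f&=-D\kappa+i\alpha\kappa,\\
w_s&=\kappa\cdot v,& a&=Dv+w\kappa,\\
\mu_t&=\gamma_s-\kappa\cdot ia,& D_t\kappa&=Da,\\
w_t&=\tau_s-\kappa\cdot f+a\cdot v,\qquad& D_tv&=Df+\tau\kappa-wa .
\end{aligned}
\end{equation}

Fix $m=10$. We take as unknowns $\kappa,v\in H^m$ and two real numbers $\mu$ and $w_0$. Let $w$ be the function with mean $w_0$ and $w_s=\kappa\cdot v-\int\kappa\cdot v$. Define $f$ and $a$ by \eqref{eq:comp}, and let $\gamma$ be the mean-zero primitive of $\kappa\cdot ia-\int\kappa\cdot ia$. Finally, let $\tau$ solve
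\begin{equation}\label{eq:tau}
-\tau_{ss}+\abs\kappa^2\tau=\abs a^2-\kappa\cdot Df-(\kappa\cdot f)_s .
\end{equation}
The operator on the left is uniformly coercive on $H^1$ when $\norm\kappa_{L^2}\ge1$. Initially $\norm\kappa_{L^2}\ge2\pi$, by Fenchel's theorem. The right side lies in $H^{m-2}$, so $\tau,\gamma\in H^m$ and $w\in H^{m+1}$.

We evolve the unknowns by the last two equations in the right column of \eqref{eq:comp}, together with
\[
\mu_t=-\int\kappa\cdot ia,\qquad \p_tw_0=\int(a\cdot v-\kappa\cdot f).
\]
The equations for $\kappa$ and $v$ have the form
\[
\kappa_t=D^2v+w\kappa_s+F_1,\qquad v_t=-D^2\kappa+i\alpha\kappa_s-wv_s+F_2 ,
\]
where $F_1$ and $F_2$ are smooth $H^m$-valued functions of the unknowns, bounded on bounded sets with $\norm\kappa_{L^2}\ge1$.

Let $\langle\cdot,\cdot\rangle$ be the real $L^2$ product, and set
\[
\mc E=\norm{\p_s^m\kappa}_{L^2}^2+\norm{\p_s^mv}_{L^2}^2-\alpha\langle i\p_s^{m-1}\kappa,\p_s^m\kappa\rangle+(1+\alpha^2)\norm{(\kappa,v)}_{H^{m-1}}^2+\mu^2+w_0^2 .
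\]
This quantity controls the norm of the unknowns. In the time derivative of its first two terms, the contributions of $D^2$ cancel, because $D^2$ is symmetric and commutes with $\p_s$. The transport terms are bounded after an integration by parts. The only unbounded term left is $2\alpha\langle i\p_s^{m+1}\kappa,\p_s^mv\rangle$. It is canceled by the third term of $\mc E$, since
\[
\frac d{dt}\langle i\p_s^{m-1}\kappa,\p_s^m\kappa\rangle=2\langle i\p_s^{m-1}\kappa_t,\p_s^m\kappa\rangle=2\langle i\p_s^{m+1}\kappa,\p_s^mv\rangle+\text{bounded terms}.
\]
The remaining terms of $\mc E$ lose no derivatives. Hence $d\mc E/dt\le\Theta(\mc E)$ for an increasing function $\Theta$, as long as $\norm\kappa_{L^2}\ge1$.

The same estimate holds for the Fourier--Galerkin truncations of the system, uniformly in the cutoff, and it bounds $(\kappa_t,v_t)$ in $H^{m-2}$. The truncated solutions therefore exist, with $\norm\kappa_{L^2}\ge1$, on a common interval $[0,T]$. A subsequence converges in $C_tH^{m-1}$ to a solution. Each time derivative costs two derivatives in $s$, so all the functions in \eqref{eq:comp} are of class $C^3$.

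We now check the remaining equations of \eqref{eq:comp}. The evolution equations and \eqref{eq:tau} give
\[
(\kappa\cdot v)_t=(a\cdot v)_s-\abs a^2+\kappa\cdot Df+\tau\abs\kappa^2=(\tau_s-\kappa\cdot f+a\cdot v)_s .
\]
Thus $\int\kappa\cdot v$ keeps its initial value $0$, and $w_s=\kappa\cdot v$. The two sides of the equation for $w_t$ then have the same $s$-derivative and the same mean, so that equation holds too. The other equations hold by construction.

Finally, define $R$ and $Y$ by $R_t=R\hat\omega$ and $Y_t=R(v+we_3)$ with the given initial values, and put $n=R(f+\tau e_3)$. The third line of \eqref{eq:comp} propagates $R_s=R\hat u$, and the second propagates $Y_s=Re_3$. The first and fourth lines are the two balance laws of \eqref{eq:K} with $\epsilon=0$. \qed

\end{document}
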